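\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bp}{\mathbf P}
\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cn}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
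\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Smooth joint densities for fractional heat equation]{Smooth densities for all finite dimensional projections of a fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we study the nonlinear heat equation on $(0,1)$ with Dirichlet boundary conditions, driven by a finite dimensional fractional Brownian motion with Hurst parameter $H>1/2$. We assume that the coefficient and one of its derivatives of order at least two are non-zero at the origin. We prove that every finite dimensional projection of the solution has a density in the Schwartz space, apart from the linear relations forced by a symmetric initial condition. One scalar noise is enough, and no regularizing kernel is needed. The proof combines a boundary layer expansion of the Malliavin derivatives with decoupling, total positivity and a Carleman estimate.
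\end{abstract}

\maketitle

\section{Introduction}

Parabolic equations driven by a fractional Brownian motion with Hurst parameter $H>1/2$ can be solved path by path, by fractional calculus \cite{MN} or by Young integration \cite{GLT,DGT}. The law of the solution is harder to describe. When the noise is finite dimensional the problem is very degenerate, since a few scalar signals have to randomize a whole function of the space variable.

We are interested in the equation
\begin{equation}\label{eq:main}
Y_t=S_t\vp+\int_0^t S_{t-u}(f_i(Y_u))\,dB^i_u,\qquad t\in[0,T].
\end{equation}
Here $S$ is the Dirichlet heat semigroup on $(0,1)$, the initial condition $\vp$ is continuous on $[0,1]$, and $B$ is a $d$-dimensional fractional Brownian motion with $H>1/2$. The function $f=(f_1,\dots,f_d):\R\to\R^d$ is smooth and bounded with bounded derivatives, and it acts as a Nemytskii operator.

Deya and Tindel \cite{DT} proved that a single value $Y_t(\xi)$ has a density if $f$ never vanishes. They obtained a smooth density when $f_i\ge\la_0>0$ and $f_i(Y)$ is replaced by its image under a regularizing kernel. Finite dimensional projections of semilinear equations have since been studied under H\"ormander's bracket condition. Gerasimovi\v cs and Hairer \cite{GH} obtain smooth densities for Brownian noise, given moment bounds on the Jacobian; see \cite{GR} for such bounds in a Gaussian setting. Nascimento and Ohashi \cite{NO} obtain absolute continuity for $H>1/2$. In \cite{GH,NO} the bracket condition is an assumption. It is formulated on the domains of the powers of the Laplacian, which are not preserved by a Nemytskii operator with $f(0)\ne0$. Smooth joint densities at several points are known for noises that have infinitely many spatial modes \cite{BP,HHNS,CHN}.

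Suppose that $f(0)\neq0$ and that $f^{(k)}(0)\ne0$ for some $k\ge2$. We prove the following results for \eqref{eq:main}, for every $H>1/2$ and every $d\ge1$.
\begin{enumerate}
\item If $\vp$ is not symmetric about $1/2$, then $(\int Y_t\,d\mu_1,\dots,\int Y_t\,d\mu_n)$ has a density in the Schwartz space for every $t>0$ and all linearly independent finite signed measures $\mu_j$ on $(0,1)$. The same holds jointly at several times. In particular it holds for $(Y_{t_1}(\xi_1),\dots,Y_{t_n}(\xi_n))$ at any distinct points of $(0,T]\times(0,1)$. See Theorem \ref{thm:main}.
\item If $\vp$ is symmetric, then so is $Y_t$, and the same theorem shows that this is the only obstruction.
\item For analytic $f$, the condition $f(0)\ne0$ alone implies that every such projection has a Schwartz density on the affine hull of its support (Corollary \ref{cor:analytic}).
\end{enumerate}
The function $f$ may vanish or change sign away from the origin. Neither of the two conditions at the origin can be removed from the theorem (Remark \ref{rk:sharp}). When they fail we do not classify the joint laws, and we do not treat $H\le1/2$. As a by-product of our estimates, however, $Y_t(\xi)$ has a smooth density whenever $f$ never vanishes, with no condition on its derivatives (Proposition \ref{prop:one}).

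Our proof uses no Lie brackets. Since $f(0)\ne0$, a fast perturbation of the noise creates a boundary layer. Through this layer, the higher derivatives of a projection detect the boundary fluxes of the adjoint equation. If the first derivative is small, a decoupling argument shows that two combinations of these fluxes are small as well. We exclude this by quantitative unique continuation.

Several tools come from earlier work. Weighted H\"older norms for Young evolution equations appear in \cite{ALT}, and the exponential bounds follow the pattern of \cite{HN}. The decoupling inequality is of the type used in \cite{CTV}. Herry, Malicet and Poly \cite{HMP} control negative moments of a Malliavin derivative through higher derivatives in independent Gaussian directions. The Carleman estimate is a simple case of the method of \cite{FI}. The determinant formula is that of Karlin and McGregor \cite{KM}; see \cite{OW} for the version with a potential and \cite{Fom} for boundary points.

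The article is organized as follows. Section \ref{sec:setting} collects the analytic and probabilistic tools. Section \ref{sec:pathwise} contains the pathwise bounds, including lower bounds on boundary fluxes. The boundary layer expansion is carried out in Section \ref{sec:layer}, and the densities are obtained in Section \ref{sec:density}.

\medskip\noindent
\textbf{Notation.} We fix $1/2<\al<\ga<H$ and set $\ka=\al-1/2$. The letters $c,C$ denote positive constants which may change from line to line. We write $\rho(\xi)=\min(\xi,1-\xi)$ and $\check\psi(\xi)=\psi(1-\xi)$, and we use the same notation for the reflection of a measure. The bracket $\langle\cdot,\cdot\rangle$ is the pairing of $L^2(0,1)$. The inward derivatives at the endpoints are $\partial_0\psi=\psi'(0)$ and $\partial_1\psi=-\psi'(1)$. Sums over the components of the noise are implicit.

\section{Setting}\label{sec:setting}

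\subsection{Function spaces}
Let $E_\infty=C([0,1])$ and $E_1=L^1(\rho(\xi)d\xi)$. The letter $E$ stands for either space. Let $\cb$ be the space of functions in $C^{1,2\ga-1}([0,1])$ that vanish at both endpoints. Then $|\langle\psi,u\rangle|\le C\norm\psi_\cb\norm u_{E_1}$.

The method of images bounds the $j$-th time derivative of the heat kernel by $Ct^{-j-1/2}\min(1,\rho(\eta)t^{-1/2})e^{-|\xi-\eta|^2/(Ct)}$. Together with the spectral gap, this gives
\begin{equation}\label{eq:heat}
\begin{gathered}
\norm{\Delta^jS_t}_{E\to E}\le Ct^{-j}e^{-t},\\
\norm{S_t}_{L^1\to E_\infty}\le Ct^{-1/2},\qquad \norm{S_t}_{E_1\to E_\infty}\le Ct^{-1}.
\end{gathered}
\end{equation}
We also use the classical inequalities (see \cite{Lun})
\begin{gather}
\norm{S_t\psi-\psi}_\infty\le Ct^\ga\norm\psi_\cb,\qquad
\norm\psi_\cb\le C\Big(\norm\psi_\infty+\sup_{t\le1}t^{1-\ga}\norm{\Delta S_t\psi}_\infty\Big),\label{eq:B}\\
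\norm{\psi'}_\infty\le C\norm\psi_\infty^{1-1/(2\ga)}\norm\psi_\cb^{1/(2\ga)}.\label{eq:interp}
\end{gather}

For an interval $I=[s,s']$, an exponent $\theta\in[0,\ga)$ and a path $z:(s,s']\to E$, set
\[
\cn_\theta[z;I,E]=\sup_{s<r\le s'}(r-s)^\theta\norm{z_r}_E+\sup_{s<r<t\le s'}(r-s)^{\theta+\ga}\frac{\norm{z_t-z_r}_E}{(t-r)^\ga},
\]
and $\cn=\cn_0$. The norm $\cn$ does not increase under restriction to a subinterval. We have
\[
\cn_{\theta+\theta'}[zz';I,E]\le C\,\cn_\theta[z;I,E]\,\cn_{\theta'}[z';I,E_\infty],
\]
and, by \eqref{eq:heat}, $\cn_\theta[S_{\cdot-s}\psi;I,E]\le C\sup_{r>0}r^\theta\norm{S_r\psi}_E$.

\subsection{Young convolutional integrals}
Let $\cac^\ga$ be the closure, for the H\"older seminorm $\norm\cdot_\ga$, of the smooth paths $[0,T]\to\R^d$ starting at $0$. For a H\"older path $Z:[s,T]\to E$ with $Z_s=0$, extended by $0$ before time $s$, define
\[
(\ca Z)_t=\int_0^\infty\Delta S_r(Z_{t-r}-Z_t)\,dr .
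\]
For smooth $Z$ this equals $\int_s^tS_{t-r}\,dZ_r$. For $x\in\cac^\ga$ we set $\ci_s(z,x)=\ca(\int_s^\cdot z_r\,dx_r)$, where the inner integral is a Young integral. By approximation with smooth $x$, this agrees with the convolutional integral of \cite{DGT,DT} whenever both are defined.

The increment $(\ca Z)_{t+h}-(\ca Z)_t$ equals
\[
S_h(Z_{t+h}-Z_t)+\int_0^h\!\Delta S_r(Z_{t+h-r}-Z_{t+h})dr+\int_0^\infty\!\Delta(S_{r+h}-S_r)(Z_{t-r}-Z_t)dr.
\]
Hence, if $\omega$ is a modulus of continuity of $Z$,
\begin{equation}\label{eq:modulus}
\norm{(\ca Z)_{t+h}-(\ca Z)_t}_E\le C\omega(h)+C\int_0^\infty\omega(r)\min\Big(\frac1r,\frac h{r^2}\Big)e^{-r}dr .
\end{equation}
In particular, $\ca$ is bounded on $C^\ga([s,T];E)$.

\begin{lemma}\label{lem:young}
For $I=[s,s']$ and $\theta\in[0,\ga)$,
\begin{gather}
\cn[\ci_s(z,x);I,E]\le C\norm x_\ga|I|^{\ga-\theta}\cn_\theta[z;I,E],\label{eq:young}\\
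\norm{\ci_s(z,x)}_{C^\ga(I;E_\infty)}+\sup_{t\in I}\norm{\ci_s(z,x)_t}_\cb\le C\norm x_\ga\,\cn[z;I,E_\infty].\label{eq:schauder}
\end{gather}
\end{lemma}

\begin{proof}
Assume that $\norm x_\ga=\cn_\theta[z;I,E]=1$. For $r=2^{-n}|I|$, $n\ge1$, let $Z^{(r)}_t$ be the integral of $z\,dx$ over $[s+r,s+2r]\cap[s,t]$. By Young's inequality its H\"older seminorm is at most $Cr^{-\theta}$, so the same is true of $\ca Z^{(r)}$. The latter path vanishes before $s+r$ and evolves by the heat flow after $s+2r$. Hence $\cn[\ca Z^{(r)};I,E]\le Cr^{\ga-\theta}$, and summing over $n$ gives \eqref{eq:young}.

If $\theta=0$, the path $Z=\sum_r Z^{(r)}$ has H\"older seminorm at most $C$. Moreover $\norm{\Delta S_h(\ca Z)_t}_\infty\le C\int_0^\infty(r+h)^{-2}r^\ga dr\le Ch^{\ga-1}$. Thus \eqref{eq:schauder} follows from \eqref{eq:B} and \eqref{eq:modulus}.
\end{proof}

\subsection{Malliavin calculus techniques}\label{sec:mall}
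The law of $B$ is a centered Gaussian measure on $\cac^\ga$. Let $\ch$ be its Cameron--Martin space. The spectral representation of $B$ shows that $\norm h_\ch\le C\norm h_{C^2}$ for smooth $h$ with compact support in $(0,T)$. We write $\cd$ for the Malliavin derivative and $D$ for the Fr\'echet derivative.

A bounded multilinear form on $\cac^\ga$ restricts to a Hilbert--Schmidt form on $\ch$. Therefore, if $F:\cac^\ga\to\R$ is smooth and
\begin{equation}\label{eq:growth}
\norm{D^jF(x)}\le\exp\big(C_j(1+\norm x_\ga^{1/\al})\big)\qquad(j\ge0),
\end{equation}
then Fernique's theorem gives $F(B)\in\D^\infty$, with norms controlled by the $C_j$. Its Malliavin derivative is the restriction of $DF(B)$ to $\ch$ (see \cite[Chapter 5]{Bog}).

The next criterion combines Lemma 2.3.1 and Propositions 2.1.4 and 2.1.5 of \cite{Nua}.

\begin{proposition}\label{prop:crit}
Let $F\in(\D^\infty)^n$ and $\eta\in(0,1]$. Suppose that for all $m\ge1$ and $\ep>0$,
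\[
\sup_{|c|=1}\bp(\norm{\cd(c\cdot F)}_\ch\le\ep)\le C_m(\ep/\eta)^m .
\]
Then $F$ has a density in the Schwartz space. This density is bounded by $C\eta^{-C}$, where $C$ depends only on $n$, on the $C_m$ and on the Sobolev norms of $F$.
\end{proposition}

Finally, we recall Anderson's inequality \cite[Section 3.3]{Bog}. If $X,X'$ are centered Gaussian vectors and the covariance of $X'$ is dominated by that of $X$, then $\bp(X\in A)\le\bp(X'\in A)$ for every closed symmetric convex set $A$.

\section{Pathwise estimates on the solution and its linearization}\label{sec:pathwise}

In this section and the next one, $N$ is a large number and $x$ belongs to
\[
\Omega_N=\{x\in\cac^\ga:\norm x_\ga\le N^\al\}.
\]
We write $a\lesssim a'$, or $a=O(a')$, when $|a|\le e^{CN}a'$ with $C$ independent of $N$ and $x$. Constants and powers of $N$ are absorbed in this notation.

\subsection{Linear and nonlinear equations}
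Call $v:(0,T]\to E_\infty^d$ \emph{admissible} if $\cn[v;I,E_\infty]\le C$ for every interval $I$ of length at most $1/N$. For such $v$, consider the equation
\begin{equation}\label{eq:lin}
u=w+\ci_s(vu,x).
\end{equation}
When $w=S_{\cdot-s}\psi$, we denote its solution by $J_{t,s}\psi$.

\begin{lemma}\label{lem:lin}
On any interval $I=[s,s']$, equation \eqref{eq:lin} has a unique solution, and $\cn[u;I,E]\lesssim\cn[w;I,E]$. Moreover:
\begin{enumerate}
\item[(i)] $\norm{J_{t,s}-S_{t-s}}_{E\to E}\le CN^{\al-\ga}$ if $t-s\le1/N$.
\item[(ii)] $\cn[(J_{\cdot,s}-S_{\cdot-s})\psi;I,E]\lesssim\sup_{r>0}r^\theta\norm{S_r\psi}_E$ for $\theta\in[0,\ga)$.
\item[(iii)] Fix $c>0$. For $s\ge c/N$ and $t-s\ge c/N$, the operators $J_{t,s}$ and $J_{t,s}^*$ map $E_1$ to $\cb$ with norm $O(1)$. As operators into $E_\infty$ they are $\ga$-H\"older in $t$ and in $s$ respectively, with constant $O(1)$.
\end{enumerate}
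\end{lemma}

\begin{proof}
By \eqref{eq:young}, on an interval of length at most $1/N$ the map $u\mapsto\ci(vu,x)$ has norm at most $CN^{\al-\ga}\le1/2$. This gives local solvability and (i). Restart the equation at the points of a grid of mesh $1/(2N)$. Each step multiplies the bound by a constant, and there are at most $2TN$ steps, whence the first assertion. For (ii), apply it with $w=\ci_s(vS_{\cdot-s}\psi,x)$.

For smooth $x$, the operator $J$ is the propagator of $\partial_t-\Delta-v\cdot\dot x$, and $J^*$ is the propagator of the time-reversed equation. This relation extends to all $x$ by continuity. The time reversal of $v$ is admissible on $[c/N,T]$, so the preceding bounds apply to $J^*$ there.

By \eqref{eq:schauder}, assertion (iii) holds with $E_\infty$ in place of $E_1$. By duality, $J$ and $J^*$ then map $E_1$ to $L^1$. By (ii) with $\theta=1/2$, they map $L^1$ to $E_\infty$. We obtain (iii) by cutting $[s,t]$ into three parts.
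\end{proof}

Let $\Phi(x,w)$ denote the solution $y$ of $y=w+\ci_0(f(y),x)$, in the space normed by $\cn[\cdot;[0,T],E_\infty]$.

\begin{proposition}\label{prop:sol}
The solution $Y=\Phi(x,S_\cdot\vp)$ exists and is unique. The paths $f^{(j)}(Y)$ are admissible, and so is $\bar v=\int_0^1f'(\la Y+(1-\la)\check Y)\,d\la$. The map $\Phi$ is smooth near $(x,S_\cdot\vp)$, and each of its derivatives at this point is $O(1)$.
\end{proposition}

\begin{proof}
The composition with $f$ is smooth for the norm $\cn[\cdot;I,E_\infty]$, and it has linear growth. Hence \eqref{eq:young} gives a local solution by contraction and rules out explosion.

Let $M$ be the supremum, over $|I|\le1/N$, of the H\"older part of $\cn[Y;I,E_\infty]$. Since $f$ and $f'$ are bounded, $\cn[f(Y);I,E_\infty]\le C(1+M)$ for such $I$. Thus $\int f(Y)dx$ has the modulus of continuity
\[
\omega(r)=C(1+M)N^{\al-\ga}\big((Nr)^\ga+Nr\big).
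\]
Inserting it in \eqref{eq:modulus}, we get $M\le C\norm\vp_\infty+C(1+M)N^{\al-\ga}\log N$. So $M\le C$ for large $N$, and admissibility follows.

Smoothness now follows from Lemma \ref{lem:lin} and the implicit function theorem. Each derivative solves \eqref{eq:lin} with $v=f'(Y)$ and with a forcing built from derivatives of lower order. It is therefore $O(1)$ by induction.
\end{proof}

Unless otherwise stated, $J$ is associated with $v=f'(Y)$ from now on. For a family of paths $(u_A)$ indexed by finite sets and for a smooth function $\phi$, we write
\begin{equation}\label{eq:faa}
\phi_A=\sum_{\pi}\phi^{(|\pi|)}(Y)\prod_{A'\in\pi}u_{A'},\qquad\phi_\emptyset=\phi(Y),
\end{equation}
where $\pi$ runs over the partitions of $A$.

\subsection{Observables and the adjoint equation}
Fix $t_*\in(0,T]$ and set $I_N=[\frac1{2N},t_*-\frac1{2N}]$. An \emph{observable} is a functional
\[
F=\sum_{j=1}^n\ell_j(Y_{t_j}),\qquad t_j\in[t_*,T],\quad\norm{\ell_j}_{\cb^*}\le C .
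\]
Our constants may depend on $n$ and $t_*$, but they are uniform in the $t_j$ and $\ell_j$. By Proposition \ref{prop:sol} and \eqref{eq:schauder}, $F$ satisfies \eqref{eq:growth}. Hence $F(B)\in\D^\infty$.

For $s\in I_N$, define $p_s$ by $\langle p_s,\psi\rangle=\sum_j\ell_j(J_{t_j,s}\psi)$. By Lemma \ref{lem:lin}(iii), at time $t_*-\frac1{4N}$ this formula defines a function which is $O(\rho)$. At earlier times $p$ solves the time-reversed equation. Therefore
\begin{equation}\label{eq:reg}
\norm{p_s}_\cb+\norm{Y_s}_\cb\lesssim1,\qquad\norm{p_s-p_r}_\infty+\norm{Y_s-Y_r}_\infty\lesssim|s-r|^\ga\qquad(r,s\in I_N).
\end{equation}
The quantities at the center of the proof are
\[
a_i(s)=\partial_ip_s,\qquad b_i(s)=\partial_iY_s,\qquad Q_1=a_0+a_1,\qquad Q_2=a_0b_0+a_1b_1 .
\]
By \eqref{eq:interp}, their norms in $C^{\ga-1/2}(I_N)$ are $O(1)$.

For $\chi\in C_c^\infty(I_N)$, let $U^\chi_t=\chi(t)-\int_0^tS_{t-r}1\,d\chi(r)$. This is the solution of the heat equation with zero initial value and with boundary value $\chi$ at both endpoints. We also regard $F$ as a function of $w$, perturbed in the directions $U^\chi$. Then
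\begin{equation}\label{eq:green}
D_wF[U^\chi]=\int\chi(r)Q_1(r)\,dr .
\end{equation}
Indeed, let $u$ solve \eqref{eq:lin} with $w=U^\chi$. If the driver is smooth, Green's formula gives $\frac d{dr}\langle p_r,u_r\rangle=\chi(r)Q_1(r)$. The general case follows by approximating $x$ with $v$ fixed.

For $s\in I_N$, let $\cf_s(y)$ be the value of the observable when the equation is restarted from $y$ at time $s$. Thus $D\cf_s(Y_s)=\langle p_s,\cdot\rangle$.

\begin{lemma}\label{lem:tail}
For $q\ge2$ and $\psi_1,\dots,\psi_q\in E_\infty$,
\[
|D^q\cf_s(Y_s)[\psi_1,\dots,\psi_q]|\lesssim\norm{\psi_1}_{E_1}\,\sup_{r>0}r^\al\norm{S_r\psi_2}_\infty\prod_{j\ge3}\norm{\psi_j}_\infty .
\]
\end{lemma}

\begin{proof}
Normalize each factor on the right to be $1$. Let $u_A$ be the derivative of the restarted solution in the directions $(\psi_j)_{j\in A}$. Then $u_{\{j\}}=J_{\cdot,s}\psi_j$, and $u_A=\ci_s(f_A,x)$ for $|A|\ge2$.

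We claim that $\cn_\theta[u_A;[s,T],E]\lesssim1$, where $E=E_1$ if $1\in A$ and $E=E_\infty$ otherwise, and where $\theta=\al$ if $2\in A$ and $\theta=0$ otherwise. In each product in \eqref{eq:faa}, at most one block contains $1$ and at most one contains $2$. So the claim follows by induction from \eqref{eq:young} and Lemma \ref{lem:lin}.

Next, let $\tau=1/(4qN)$. We show by induction that $\cn[u_A;[s+|A|\tau,T],E_\infty]\lesssim1$. Restart the equation for $u_A$ at $s'=s+(|A|-\frac12)\tau$. The term $J_{\cdot,s'}u_A(s')$ is controlled by Lemma \ref{lem:lin}(iii). The remainder solves \eqref{eq:lin} with a forcing that only involves smaller blocks, which are already controlled on $[s',T]$. Finally, \eqref{eq:schauder} gives $\norm{u_A(t)}_\cb\lesssim1$ for $t\ge t_*$.
\end{proof}

\subsection{Lower bounds on boundary fluxes}
The first bound holds for any solution, on a time interval which is not too short.

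\begin{lemma}\label{lem:carleman}
Let $v$ be admissible and let $I\subset[\frac1{2N},T]$ have length $\frac1{2N}$. Let $u$ solve the homogeneous linear equation on $I$, forward or time-reversed, starting from an element of $\cb$. Then
\[
\min_{t\in I}\norm{u_t}_{L^2}\lesssim\sup_{t\in I}|\partial_0u_t| .
\]
\end{lemma}

\begin{proof}
By time reversal and approximation, it suffices to treat the forward equation with $x$ smooth. We shift time so that $I=[0,\tau]$. Let $\Theta=\ci_0(v,x)$. Lemma \ref{lem:young} and \eqref{eq:interp} give $|\Theta|\le C$ and $|\partial_\xi\Theta|\le CN^{1/2}$. The function $y=e^{-\Theta}u$ belongs to $H^1(I;L^2)\cap L^2(I;H^2\cap H_0^1)$. With subscripts now denoting partial derivatives, it satisfies
\[
y_t-y_{\xi\xi}=2\Theta_\xi y_\xi+\Theta_\xi^2y .
\]
For a large constant $R$, put
\[
\la(t)=R\Big(\frac1t+\frac1{\tau-t}\Big),\qquad\phi=-\la(t)\big(5-(2-\xi)^2\big),\qquad z=e^\phi y .
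\]
Then $\la\ge RN$, $|\la'|\le\la^2/R$ and $|\la''|\le2\la^3/R^2$. Also $\phi_{\xi\xi}=2\la$ and $2\la\le-\phi_\xi\le4\la$. We have $e^\phi(y_t-y_{\xi\xi})=P_1z+P_2z$, where
\[
P_1z=-z_{\xi\xi}-(\phi_\xi^2+\phi_t)z,\qquad P_2z=z_t+2\phi_\xi z_\xi+\phi_{\xi\xi}z .
\]
Integration by parts gives, for large $R$,
\begin{align*}
\iint P_1z\,P_2z&=\iint\Big(2\phi_{\xi\xi}z_\xi^2+\big(2\phi_\xi^2\phi_{\xi\xi}+2\phi_\xi\phi_{\xi t}+\tfrac12\phi_{tt}\big)z^2\Big)-\int\big[\phi_\xi z_\xi^2\big]_{\xi=0}^{\xi=1}dt\\
&\ge4\iint(\la z_\xi^2+\la^3z^2)-4\int\la\,z_\xi(t,0)^2dt .
\end{align*}
On the other hand, the equation for $y$ yields
\[
2P_1z\,P_2z\le(P_1z+P_2z)^2\le CN(z_\xi^2+\la^2z^2)\le\frac CR(\la z_\xi^2+\la^3z^2).
\]
For large $R$ we conclude that $\iint\la^3z^2\le C\int\la\,z_\xi(t,0)^2dt\le C\sup_I|\partial_0u|^2$. Since $\phi\ge-CN$ on the middle half of $I$, the lemma follows.
\end{proof}

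The second bound concerns special solutions, but it applies to arbitrarily close times.

\begin{lemma}\label{lem:tp}
Fix $m\ge1$. Let $s_1<\dots<s_{2m}$ lie in $[\frac1{2N},\frac{t_*}2]$ and let $r_1<\dots<r_m$ lie in $[t_*,T]$, with all gaps at least $h\in(0,1)$. For the observable $F=\sum_{i=0}^1\sum_{j=1}^mc_{ij}b_i(r_j)$ with $|c|=1$, we have
\[
\max_l|a_0(s_l)|\gtrsim h^C .
\]
\end{lemma}

\begin{proof}
For admissible $v$, let $J^v_{t,s}(\xi,\eta)$ be the kernel of the propagator. Define
\[
u_l(t,\xi)=\partial_0\big[J^v_{t,s_l}(\xi,\cdot)\big],\qquad q_{ij}(t,\eta)=\partial_i\big[J^v_{r_j,t}(\cdot,\eta)\big].
\]
Let $t'=3t_*/4$, and let $M(v)$ be the $2m\times2m$ matrix with entries $\langle u_l(t'),q_{ij}(t')\rangle$. These entries are $O(1)$ by Lemma \ref{lem:lin}(iii). The vector $(a_0(s_l))_l$ is $M(f'(Y))c$. It therefore suffices to prove
\begin{equation}\label{eq:logconv}
|\det M(v)|\,|\det M(-v)|\ge(\det M(0))^2\qquad\text{and}\qquad|\det M(0)|\ge ch^C .
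\end{equation}
Indeed, these bounds give $|\det M(v)|\gtrsim h^{2C}$, and Cramer's rule concludes.

For the first inequality we may assume that $x$ is smooth, so that the potential $V=v\cdot\dot x$ is bounded and continuous on $[s_1,T]\times[0,1]$. Say that a quantity $G(v)$ is \emph{good} if it is nonnegative for the three choices $v,-v,0$ and if $G(v)G(-v)\ge G(0)^2$. Products and limits of good quantities are good. By the Cauchy--Schwarz inequality, so are their integrals.

Let $\Sigma_n=\{0<\xi_1<\dots<\xi_n<1\}$. By antisymmetry, $\det[J^v_{t,s}(\xi_a,\eta_b)]_{a,b\le n}$ is the Dirichlet kernel on $\Sigma_n$ of the heat equation with potential $\sum_aV(t,\xi_a)$; this is the Karlin--McGregor formula. By the Feynman--Kac formula, it is the integral of $\exp(\int_s^t\sum_aV(r,X^a_r)dr)$ against a positive measure on paths $X$ that does not depend on $V$. Hence it is good. It remains good after taking the inward derivative at $\eta_1=0$, at $\eta_n=1$, or at both, since these derivatives are limits of positive multiples of the determinant. The same holds in the variables $\xi$.

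For $t>s_{n+1}$ and $\xi\in\Sigma_{n+1}$, the Cauchy--Binet formula expresses the determinant $\det[u_{n+1},\dots,u_1](t,\xi)$ as
\[
\int_{\Sigma_n}\det\big[u_{n+1}(t,\xi_a),J^v_{t,s_{n+1}}(\xi_a,\eta_1),\dots,J^v_{t,s_{n+1}}(\xi_a,\eta_n)\big]\det[u_n,\dots,u_1](s_{n+1},\eta)\,d\eta .
\]
By induction, $\det[u_{2m},\dots,u_1](t',\cdot)$ is good on $\Sigma_{2m}$. We argue in the same way backward in time, adding one column on each side at each time $r_j$. This shows that $\det[q_{01},\dots,q_{0m},q_{1m},\dots,q_{11}](t',\cdot)$ is good. Up to a fixed sign, $\det M(v)$ is the integral over $\Sigma_{2m}$ of the product of these two determinants. This proves the first inequality in \eqref{eq:logconv}.

Now take $v=0$. Up to a constant, the $n$-th sine coefficients of $u_l(t')$, $q_{0j}(t')$ and $q_{1j}(t')$ are
\[
ne^{-\pi^2n^2(t'-s_l)},\qquad ne^{-\pi^2n^2(r_j-t')},\qquad(-1)^{n+1}ne^{-\pi^2n^2(r_j-t')} .
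\]
Letting $n\to\infty$ along even and along odd integers, we see that each of the families $(u_l)$ and $(q_{ij})$ is linearly independent. The two determinants are thus nonnegative, analytic and not identically zero, so $\det M(0)\ne0$.

Finally, $\det M(0)$ is an analytic function of the times near the compact set $\{0\le s_1\le\dots\le s_{2m}\le t_*/2,\ t_*\le r_1\le\dots\le r_m\le T\}$. On this set it vanishes only where the product of the gaps vanishes. By the {\L}ojasiewicz inequality \cite[Theorem 6.4]{BM}, its modulus is at least a constant times a power of that product.
\end{proof}

\section{Boundary layer expansion of the higher derivatives}\label{sec:layer}

We now introduce our non-degeneracy assumption.

\begin{hypothesis}\label{hyp}
We have $f(0)\ne0$, and $f^{(k)}(0)\ne0$ for some $k\ge2$.
\end{hypothesis}

Let $k$ be the smallest such integer. Choose $\ee\in\R^d$ so that $g=\ee\cdot f$ satisfies $g(0)\ne0$ and $g^{(k)}(0)\ne0$. Note that $g^{(j)}(0)=0$ for $2\le j<k$.

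Let $\nu\in\{1,2\}$ and $K=k+2-\nu$. We shall see that $Q_\nu$ is the leading coefficient of a derivative of order $K$. For a test function $\chi$, the solution of the heat equation on the half-line with boundary value $\chi$ is
\[
V^\chi(t,y)=\int_{-\infty}^t\chi(r)\,\frac{y\,e^{-y^2/(4(t-r))}}{2\sqrt\pi\,(t-r)^{3/2}}\,dr .
\]
For test functions $\chi_1,\dots,\chi_K$ with successive supports, set
\[
\Lambda_\nu(\chi_1,\dots,\chi_K)=\int\Big(\int_0^\infty y^\nu\prod_{j<K}V^{\chi_j}(r,y)\,dy\Big)d\chi_K(r).
\]
This form is invariant under time translations. It is multiplied by $\la^{(\nu+1)/2}$ when each $\chi_j$ is replaced by $\chi_j(\cdot/\la)$.

\begin{lemma}\label{lem:Lambda}
Let $\chi\in C_c^\infty(0,1)$ be nonnegative and non-zero. If $n_1<\dots<n_K$ have gaps at least $2$, then
\[
|\Lambda_\nu(\chi(\cdot-n_1),\dots,\chi(\cdot-n_K))|\le C(n_K-n_1)^{-1/2}.
\]
For some choice of the $n_j$, the left-hand side is not zero.
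\end{lemma}

\begin{proof}
Let $q=K-1$. Integrating in $y$, and by parts in $r$, we find
\[
\Lambda_\nu(\chi_1,\dots,\chi_K)=-c\int\chi_K(r)\prod_{j\le q}\chi_j(r_j)\,(\partial\Xi)(r-r_1,\dots,r-r_q)\,dr\,dr_1\cdots dr_q,
\]
where $\Xi(\tau)=\prod_j\tau_j^{-3/2}\,(\sum_j\tau_j^{-1})^{-(k+2)/2}$ and $\partial=\sum_j\partial/\partial\tau_j$. When all $\tau_j\ge1$,
\[
|\partial\Xi|\le C\,\Xi/\tau_{\min}\le C\tau_{\max}^{-3/2}\tau_{\min}^{3\nu/2-k}\le C\tau_{\max}^{-1/2},
\]
which gives the upper bound. The function $\Xi$ is homogeneous of degree $(\nu+1)/2-q$, and this degree is not zero. By Euler's identity, $\partial\Xi$ has a constant sign in a conical neighborhood of the diagonal. So it suffices to fix $n_1,\dots,n_q$ and take $n_K$ large.
\end{proof}

Consider now times $s=s_0<s_1<\dots<s_K=s+\delta$ in $I_N$, with $\delta\le1$. Let $\chi_j\in C_c^\infty(s_{j-1},s_j)$ satisfy $|\dot\chi_j|\le1/\delta$, and write $U_j=U^{\chi_j}$. We define directions $\hh_j$ in the space of pairs $(x,w)$. If $\nu=1$, then $\hh_j=(\ee\chi_j,0)$ for all $j$. If $\nu=2$, we use the same directions except for one \emph{marked} index $*$, for which $\hh_*=(0,U_*)$.

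\begin{proposition}\label{prop:layer}
Under Hypothesis \ref{hyp}, for every observable $F$,
\[
D^KF[\hh_1,\dots,\hh_K]=c_\nu\,Q_\nu(s)\,\Lambda_\nu(\chi_1,\dots,\chi_K)+O\big(\delta^{(\nu+1)/2+\ka}\big),
\]
where $c_1=g^{(k)}(0)(-g(0))^k$ and $c_2=g^{(k)}(0)(-g(0))^{k-2}$. If $\nu=2$ and $*=K$, the first term on the right is to be omitted.
\end{proposition}

\begin{proof}
For $A\subset\{1,\dots,K\}$, let $u_A$ be the derivative of $\Phi$ in the directions $(\hh_j)_{j\in A}$. Put $j=\max A$ and $A^-=A\setminus\{j\}$. The path $u_A$ vanishes before $s_{j-1}$. Since the supports of the $\chi_i$ are ordered, we obtain, with the notation \eqref{eq:faa},
\begin{equation}\label{eq:uA}
u_A=\ci_s(f_A,x)+R_A,\qquad R_A(t)=\int_s^tS_{t-r}\,g_{A^-}(r)\,d\chi_j(r)\quad\text{if }j\ne* .
\end{equation}
If $j=*$, then $R_A=U_*$ when $A=\{*\}$, and $R_A=0$ otherwise.

Let $\beta=e^{-\rho^2/(4\delta)}$. On $[s,s_K]$, the maximum principle gives
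\begin{equation}\label{eq:U}
|U_j|+\delta|\partial_tU_j|\le4\beta,\qquad|U_j(t,\xi)-V^{\chi_j}(t,\rho(\xi))|\le Ce^{-c/\delta}.
\end{equation}
Note that $\norm{\rho^n\beta}_\infty\le C\delta^{n/2}$ and $\norm{\rho^n\beta}_{E_1}\le C\delta^{1+n/2}$.

\smallskip\noindent\emph{Step 1: a priori bounds.}
We have $\norm{\chi_j}_\ga\le\delta^{-\ga}$. By \eqref{eq:young}, Lemma \ref{lem:lin} and induction on $|A|$,
\[
\cn[u_A;[s,s_K],E_\infty]\lesssim1,\qquad\text{and}\qquad\cn[u_A;[s,s_K],E_1]\lesssim\delta\quad\text{if }*\in A .
\]
Call a term attached to $A$ \emph{negligible} if it is $O(\delta^\ga)$ in $E_\infty$ when $*\notin A$, or $O(\delta^{1+\ga})$ in $E_1$ when $*\in A$. We write $\equiv$ for equality up to negligible terms.

By \eqref{eq:young}, $u_A\equiv R_A$. A product over the blocks of a partition is negligible as soon as one of its factors is. Since $\int|d\chi_j|\le1$, negligible terms of $g_{A^-}$ give negligible terms of $R_A$.

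\smallskip\noindent\emph{Step 2: derivatives of order at most $k$.}
Set $\tilde U_i=-g(0)U_i$ for $i\ne*$, and $\tilde U_*=U_*$. We claim that, for $t\in[s_j,s_K]$,
\begin{align}
u_{\{j\}}(t)&\equiv\tilde U_j(t),\label{eq:one}\\
u_A(t)&\equiv\int S_{t-r}\Big[\big(g^{(q)}(Y_r)-g^{(q)}(0)\big)\prod_{i\in A^-}\tilde U_i(r)\Big]d\chi_j(r)&&\text{if }2\le|A|\le k,\ j\ne*,\label{eq:two}\\
u_A(t)&\equiv0&&\text{if }2\le|A|<k,\label{eq:three}
\end{align}
where $q=|A|-1$.

For $j=*$, \eqref{eq:one} and \eqref{eq:three} follow from Step 1. Let $j\neq*$. The function $g(Y_r)-g(0)$ is $O(1)$ in $\cb$. By \eqref{eq:B} and \eqref{eq:reg},
\[
S_{t-r}(g(Y_r)-g(0))=g(Y_s)-g(0)+O(\delta^\ga).
\]
Since $\int d\chi_j=0$ and $\int S_{t-r}1\,d\chi_j(r)=-U_j(t)$, this proves \eqref{eq:one}.

We prove \eqref{eq:two} and \eqref{eq:three} by induction on $|A|$. On the support of $\chi_j$, every partition of $A^-$ other than the partition into singletons has a block to which \eqref{eq:three} applies. Hence $g_{A^-}\equiv g^{(q)}(Y)\prod_{i\in A^-}\tilde U_i$. If $q\ge2$, then $g^{(q)}(0)=0$. If $q=1$, we may subtract $g'(0)$, because $\int S_{t-r}U_i(r)\,d\chi_j(r)=U_i(t)\int d\chi_j=0$. This proves \eqref{eq:two}. If $|A|<k$, then $g^{(q+1)}(0)=0$. The bracket in \eqref{eq:two} is then $O(\rho^2\beta)$, which is negligible. This proves \eqref{eq:three}.

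For $|A|=k$ the bracket is $O(\rho\beta)$. Thus, whenever $*\notin A$, $|A|\le k$ and $t\in[s_j,s_K]$,
\begin{equation}\label{eq:split}
u_A(t)=O(\delta^\ga)+y,\qquad\norm y_\infty\lesssim1,\quad\norm y_{E_1}\lesssim\delta,
\end{equation}
where the first term is measured in $E_\infty$. If $|A|=k$, we also have $\norm{u_A(t)}_{L^1}\lesssim\delta^\ga$.

\smallskip\noindent\emph{Step 3: the evolution after time $s_K$.}
Let $\bar A=\{1,\dots,K\}$. By the chain rule,
\[
D^KF[\hh_1,\dots,\hh_K]=\langle p_{s_K},u_{\bar A}(s_K)\rangle+\sum_{|\pi|\ge2}D^{|\pi|}\cf_{s_K}(Y_{s_K})\big[u_A(s_K),\,A\in\pi\big].
\]
All the blocks in the sum have size at most $k$. For an unmarked block, \eqref{eq:split} and \eqref{eq:heat} give $\norm{u_A(s_K)}_{E_1}\lesssim\delta^\ga$ and
\[
\norm{S_ru_A(s_K)}_\infty\lesssim\delta^\ga+\min(1,\delta/r),\qquad\text{hence}\qquad\sup_{r>0}r^\al\norm{S_ru_A(s_K)}_\infty\lesssim\delta^\al .
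\]
Apply Lemma \ref{lem:tail}, with the marked block in first position if there is one. The sum is $O(\delta^{\ga+\al})$ if $\nu=1$ and $O(\delta^{1+\al})$ if $\nu=2$. Both errors are acceptable.

\smallskip\noindent\emph{Step 4: the case $\nu=2$.}
Here $K=k$. If $*=K$, then $u_{\bar A}\equiv0$ and we are done. Otherwise we pair \eqref{eq:two} with $p_{s_K}$. On the half of $[0,1]$ adjacent to the endpoint $i$, \eqref{eq:B} and \eqref{eq:reg} give
\begin{equation}\label{eq:taylor}
\begin{aligned}
S_{s_K-r}p_{s_K}&=a_i(s)\rho+O(\delta^\ga+\rho^{2\ga}),\\
g^{(k-1)}(Y_r)-g^{(k-1)}(0)&=g^{(k)}(0)b_i(s)\rho+O(\delta^\ga+\rho^{2\ga}).
\end{aligned}
\end{equation}
Using \eqref{eq:U}, we obtain $\langle p_{s_K},u_{\bar A}(s_K)\rangle=c_2Q_2(s)\Lambda_2+O(\delta^{1+\ga})$.

\smallskip\noindent\emph{Step 5: the case $\nu=1$.}
Here $K=k+1$. Let $A_0=\{1,\dots,k\}$. For $A\subset A_0$, on $[s_k,s_K]$ we have
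\[
u_A=S_{\cdot-s_k}u_A(s_k)+\ci_{s_k}(f_A,x).
\]
By \eqref{eq:split} and induction, $\cn[u_A;[s_k,s_K],E_1]\lesssim\delta^\ga$. Consequently, the last term is $O(\delta^{2\ga})$ in $E_1$.

Every partition of $\bar A$ with at least two blocks has a block contained in $A_0$. So $\ci_{s_k}(f_{\bar A}-f'(Y)u_{\bar A},x)$ is $O(\delta^{2\ga})$ for the norm $\cn[\cdot;[s_k,s_K],E_1]$. Duhamel's formula in \eqref{eq:uA} then gives
\[
\langle p_{s_K},u_{\bar A}(s_K)\rangle=\int\langle p_r,g_{A_0}(r)\rangle\,d\chi_K(r)+O(\delta^{2\ga}).
\]
We examine the partitions $\pi$ of $A_0$ that make up $g_{A_0}$.

If $1<|\pi|<k$, one factor is $O(\delta^\ga)$ in $E_\infty$ by \eqref{eq:three}, and another one is $O(\delta^\ga)$ in $E_1$. The contribution is $O(\delta^{2\ga})$.

If $|\pi|=1$, we use that $p_rg'(Y_r)$ is $O(1)$ in $\cb$ and that $\norm{u_{A_0}(s_k)}_{L^1}\lesssim\delta^\ga$. This yields
\begin{align*}
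\langle p_rg'(Y_r),u_{A_0}(r)\rangle&=\langle S_{r-s_k}(p_rg'(Y_r)),u_{A_0}(s_k)\rangle+O(\delta^{2\ga})\\
&=\langle p_sg'(Y_s),u_{A_0}(s_k)\rangle+O(\delta^{2\ga}).
\end{align*}
The main term does not depend on $r$, so its integral against $d\chi_K$ vanishes.

If $|\pi|=k$, then, since $k\ge2$, \eqref{eq:one} allows us to replace $\prod_iu_{\{i\}}$ by $\prod_i\tilde U_i$ with an error $O(\delta^{2\ga})$ in $E_1$. Moreover $g^{(k)}(Y_r)=g^{(k)}(0)+O(\rho)$, and $p_r$ has the same expansion as in the first line of \eqref{eq:taylor}. By \eqref{eq:U}, the contribution is $c_1Q_1(s)\Lambda_1+O(\delta^{\ga+1/2})$. This completes the proof.
\end{proof}

\section{Smoothness of the joint densities}\label{sec:density}

We now take $x=B$. For small $\ep>0$ we choose
\[
N=(\log(1/\ep))^{2/(1+2\al)} .
\]
We write $\ep^\infty$ for any quantity bounded by $C_m\ep^m$ for every $m$, uniformly in the observable and in the interval $I$ below. Since $\al>1/2$, we have $e^{CN}=\ep^{-o(1)}$. By Fernique's theorem, $\bp(B\notin\frac12\Omega_N)=\ep^\infty$.

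\subsection{From the Malliavin derivative to the boundary fluxes}
Let $F$ be an observable and let $I\subset I_N$ be an interval of length $\frac1{2N}$. Define two linear forms on $C_c^\infty(I)$ by
\[
\Psi_1(x)(\chi)=D_xF[\ee\chi],\qquad\Psi_2(x)(\chi)=D_wF[U^\chi].
\]
We measure them in the norm dual to $\norm\chi_{C^2}$. They are smooth functions of $x$, and their derivatives are $O(1)$ on $\Omega_N$. Furthermore, $\norm{\Psi_1(B)}\le C\norm{\cd F}_\ch$.

\begin{proposition}\label{prop:reduction}
Assume Hypothesis \ref{hyp}. For every $\vt>0$ there is $\vt'>0$ such that
\[
\bp\big(\norm{\Psi_1(B)}\le\ep^\vt\big)^{4^k}\le\bp\Big(\sup_I(|Q_1|+|Q_2|)\le\ep^{\vt'}\Big)+\ep^\infty .
\]
\end{proposition}

\begin{proof}
Fix $\nu\in\{1,2\}$. Let $\Psi=\Psi_\nu$, $q=K-1\le k$ and $\sigma=\ep^{\vt/(q+1)}$.

\smallskip\noindent\emph{Step 1: decoupling.}
Let $B^{j,0},B^{j,1}$, $1\le j\le q$, be independent copies of $B$. For $\iota\in\{0,1\}^q$, the process
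\[
B_\iota=(1-q\sigma^2)^{1/2}B+\sigma\sum_jB^{j,\iota_j}
\]
has the law of $B$. Applying the Cauchy--Schwarz inequality $q$ times, we get
\[
\bp\big(\norm{\Psi(B)}\le\sigma^{q+1}\big)^{2^q}\le\bp\big(\norm{\Psi(B_\iota)}\le\sigma^{q+1}\text{ for all }\iota\big).
\]
Outside an event of probability $\ep^\infty$, all the $2q+1$ independent paths lie in $\frac12\Omega_N$. Then $\Psi(B)=\Psi(B_\iota)+O(\sigma)$, and by Taylor's formula
\[
\sum_\iota(-1)^{q-|\iota|}\Psi(B_\iota)=\sigma^qD^q\Psi(B)[B^{1,1}-B^{1,0},\dots,B^{q,1}-B^{q,0}]+O(\sigma^{q+1}).
\]
Hence, with new independent copies $B^{(2)},\dots,B^{(K)}$ of $B$,
\begin{multline}\label{eq:decouple}
\bp\big(\norm{\Psi(B)}\le\ep^\vt\big)^{2^k}\\
\le\bp\Big(\norm{\Psi(B)}\le\sigma^{1/2},\ \norm{D^q\Psi(B)[B^{(2)},\dots,B^{(K)}]}\le\sigma^{1/2}\Big)+\ep^\infty .
\end{multline}

\smallskip\noindent\emph{Step 2: a small ball estimate.}
Define $\la$ and $L$ by $\la^{3k+5}=\sigma^{1/2}$ and $L=\la^{-\ka/(k+4)}$. We claim that, uniformly over the paths $x\in\Omega_N$ for which $\sup_I|Q_\nu|>2L^{-1/8}$,
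\begin{equation}\label{eq:smallball}
\bp\big(\norm{D^q\Psi(x)[B^{(2)},\dots,B^{(K)}]}\le\sigma^{1/2}\big)=\ep^\infty .
\end{equation}
Fix an integer $m$ and let $\delta=mL\la$. By the H\"older continuity of $Q_\nu$, for small $\ep$ there is $s$ such that $[s,s+\delta]\subset I$ and $|Q_\nu(s)|\ge L^{-1/8}$. Choose $\chi$ and $0=n_1<\dots<n_K$ as in Lemma \ref{lem:Lambda}, so that the corresponding value $\Lambda^0$ of the form is not zero. Put
\[
\chi_{j,l}(r)=\chi\big((r-s)/\la-lL-n_j\big),\qquad1\le j\le K,\quad0\le l<m .
\]
These functions have disjoint supports in $(s,s+\delta)$, and $\delta|\dot\chi_{j,l}|\le CL$. Apply Proposition \ref{prop:layer} to $\chi_{1,l_1},\dots,\chi_{K,l_K}$, arranged in chronological order, with $\chi_{1,l_1}$ marked if $\nu=2$. By multilinearity the error is $\la^{(\nu+1)/2}O(L^{K+2}\la^\ka)$, and $L^{K+2}\la^\ka\le L^{-1}$. If the $l_j$ are not all equal, the main term is $\la^{(\nu+1)/2}O(L^{-1/2})$ by Lemma \ref{lem:Lambda}. Thus
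\begin{multline}\label{eq:diag}
D^q\Psi(x)[\ee\chi_{2,l_2},\dots,\ee\chi_{K,l_K}](\chi_{1,l_1})\\
=\la^{(\nu+1)/2}\Big(c_\nu\Lambda^0Q_\nu(s)\mathbf 1_{\{l_1=\dots=l_K\}}+O(L^{-1/2})\Big).
\end{multline}

Let $G_{j,l}$ be independent standard Gaussian variables, and set $X^j=\sum_lG_{j,l}\,\ee\chi_{j,l}$. Since $\norm{\ee\chi_{j,l}}_\ch\le C\la^{-2}$, the covariance of $\la^3X^j$ is dominated by that of $B$ for small $\ep$. We apply Anderson's inequality to each argument in turn. The probability in \eqref{eq:smallball} is then at most
\[
\bp\big(\norm{D^q\Psi(x)[X^2,\dots,X^K]}\le\la^5\big).
\]
Up to an event of probability $\ep^\infty$, we may assume that all $|G_{j,l}|\le N$. Test the linear form against $\chi_{1,l}$, whose $C^2$ norm is at most $C\la^{-2}$. By \eqref{eq:diag}, the event above forces $\prod_{j\ge2}|G_{j,l}|\le L^{-1/4}$ for every $l$. This has probability at most $(kL^{-1/(4k)})^m$. Since $m$ is arbitrary and $L$ is a fixed negative power of $\ep$, \eqref{eq:smallball} follows.

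\smallskip\noindent\emph{Step 3: conclusion.}
Conditioning on $B$ in \eqref{eq:decouple}, we find $\vt_1>0$ such that
\[
\bp\big(\norm{\Psi_\nu(B)}\le\ep^\vt\big)^{2^k}\le\bp\Big(\norm{\Psi_\nu(B)}\le\ep^{\vt_1},\ \sup_I|Q_\nu|\le\ep^{\vt_1}\Big)+\ep^\infty .
\]
We first use this with $\nu=1$. By \eqref{eq:green}, $\norm{\Psi_2}\le\sup_I|Q_1|$, so we can use it again with $\nu=2$. This leads to an event on which $\norm{\Psi_2}$ and $\sup_I|Q_2|$ are both at most $\ep^{\vt_2}$, for some $\vt_2>0$. Finally, test \eqref{eq:green} against bumps of mass one and width $\ep^{\vt_2/4}$. Since $Q_1$ is H\"older continuous with constant $O(1)$ on $\Omega_N$, this bounds $\sup_I|Q_1|$ by a positive power of $\ep$.
\end{proof}

\subsection{The asymmetry of the solution}
Let $b=b_0-b_1$. The algebraic identity
\begin{equation}\label{eq:identity}
a_0\,b=Q_2-b_1Q_1
\end{equation}
separates the two endpoints as long as $b$ is not small. To control $b$, we first prove a special case of the main theorem.

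\begin{proposition}\label{prop:thick}
Assume Hypothesis \ref{hyp} and $\vp\ne\check\vp$. Let $r_1<\dots<r_m$ lie in $[t_*,T]$, with gaps at least $h\in(0,1)$. Then, for every $\eta>0$,
\[
\bp\Big(\max_j|b(r_j)|\le\eta\Big)\le C_mh^{-C_m}\eta^m .
\]
\end{proposition}

\begin{proof}
Take $F=\sum_jc_jb(r_j)$ with $|c|=1$, and $I=[\frac1{2N},\frac1N]$. Suppose that $B\in\Omega_N$.

The path $\check Y$ solves \eqref{eq:main} with initial condition $\check\vp$. Hence $W=Y-\check Y$ solves the homogeneous linear equation with the coefficient $\bar v$ of Proposition \ref{prop:sol}, and $\partial_0W=b$. By Lemma \ref{lem:lin}(i), $\norm{W_r}_{L^2}\ge\frac12\norm{\vp-\check\vp}_{L^2}$ on $I$ for large $N$. Lemma \ref{lem:carleman} then gives $\sup_I|b|\gtrsim1$. By H\"older continuity, $|b|\gtrsim1$ on a subinterval of $I$ of length at least $e^{-CN}$.

Apply Lemma \ref{lem:tp} to $2m$ equally spaced times in this subinterval. We get $|a_0b|\gtrsim h^C$ at one of them. By \eqref{eq:identity},
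\[
\sup_I(|Q_1|+|Q_2|)\gtrsim h^C\qquad\text{on }\{B\in\Omega_N\}.
\]
Now use Proposition \ref{prop:reduction} with $\vt=1/2$. It shows that $\bp(\norm{\cd F}_\ch\le\ep)=\ep^\infty$, uniformly in $c$, in the $r_j$ and in $h$, as long as $\ep\le h^{2C/\vt'}$. By Proposition \ref{prop:crit}, the vector $(b(r_j))_{j\le m}$ has a density bounded by $C_mh^{-C_m}$.
\end{proof}

\subsection{The main theorem}
For a finite signed measure $\mu$ on $(0,1)$, set $\bar\mu=\mu$ if $\vp\ne\check\vp$, and $\bar\mu=(\mu+\check\mu)/2$ if $\vp=\check\vp$.

\begin{theorem}\label{thm:main}
Let $H>1/2$ and $\vp\in C([0,1])$. Let $f:\R\to\R^d$ be smooth and bounded with bounded derivatives, and assume Hypothesis \ref{hyp}. Let $0<t_1<\dots<t_n\le T$, and for each $i$ let $\mu_{i,1},\dots,\mu_{i,n_i}$ be finite signed measures on $(0,1)$. Consider the random vector
\[
Z=\Big(\int_0^1Y_{t_i}\,d\mu_{i,j}\Big)_{i\le n,\ j\le n_i},
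\]
where $Y$ solves \eqref{eq:main}. If, for each $i$, the measures $\bar\mu_{i,1},\dots,\bar\mu_{i,n_i}$ are linearly independent, then $Z$ has a density in the Schwartz space. Otherwise the law of $Z$ is carried by a hyperplane.
\end{theorem}

\begin{proof}
If $\vp=\check\vp$, then $Y=\check Y$ by uniqueness. In all cases we may therefore replace each $\mu_{i,j}$ by $\bar\mu_{i,j}$, and the last assertion follows. We now assume linear independence.

\smallskip\noindent\emph{Step 1: one time.}
Fix $i$ and let $t_*=t=t_i$. For a unit vector $c$, let $\mu=\sum_jc_j\bar\mu_{i,j}$ and $F=\int Y_t\,d\mu$. Take $I=[t-\frac1N,t-\frac1{2N}]$. We claim that, for every $\vt>0$ and uniformly in $c$,
\begin{equation}\label{eq:onetime}
\bp\big(\norm{\Psi_1(B)}\le\ep^\vt\big)=\ep^\infty .
\end{equation}
By Proposition \ref{prop:reduction}, it suffices to show, for each $\vt'>0$, that the event
\[
\mathcal E=\Big\{B\in\Omega_N,\ \sup_I(|Q_1|+|Q_2|)\le\ep^{\vt'}\Big\}
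\]
has probability $\ep^\infty$.

By linear independence, there is a finite family of functions $\psi\in C_c^\infty(0,1)$ such that $\max_\psi|\mu(\psi)|\ge1$ for every $c$. By Lemma \ref{lem:lin}(i), $\langle p_s,\psi\rangle=\mu(J_{t,s}\psi)$ tends to $\mu(\psi)$ as $N\to\infty$, uniformly for $s\in I$ and $B\in\Omega_N$. So $\norm{p_s}_{L^2}$ is bounded below on $I$, and Lemma \ref{lem:carleman} gives
\[
\sup_I|a_0|\gtrsim1 .
\]

If $\vp=\check\vp$, then $p$ is symmetric and $Q_1=2a_0$. Hence $\mathcal E$ is empty for small $\ep$.

Suppose that $\vp\ne\check\vp$. By H\"older continuity, $|a_0|\ge e^{-CN}$ on a subinterval of $I$ of length $e^{-CN}$. On $\mathcal E$, identity \eqref{eq:identity} gives $|b|\le\ep^{\vt'/2}$ on this subinterval. Fix $m$ and let $h=e^{-CN}/(m+1)$. The subinterval contains $m$ consecutive points of the deterministic grid $h\mathbb Z\cap[t/2,t]$. By Proposition \ref{prop:thick} and a union bound,
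\[
\bp(\mathcal E)\le C_mh^{-C_m-1}\ep^{m\vt'/2}=\ep^{m\vt'/2-o(1)} .
\]
Since $m$ is arbitrary, \eqref{eq:onetime} is proved.

\smallskip\noindent\emph{Step 2: several times.}
Let $c=(c^1,\dots,c^n)$ be a unit vector, split according to the times $t_i$. For small $\ep$, there is a largest index $i$ such that $|c^i|\ge\ep^{i/(n+1)}$. Let $F$, $I$ and $\Psi_1$ be associated with $t_i$ and $c^i/|c^i|$ as in Step 1.

Differentiate $c\cdot Z$ in a direction $\ee\chi$ with $\chi\in C_c^\infty(I)$ and $\norm\chi_{C^2}\le1$. The blocks with earlier times do not contribute. On $\Omega_N$, the blocks with later times contribute $O(\ep^{(i+1)/(n+1)})$. Consequently, if $B\in\Omega_N$ and $\norm{\cd(c\cdot Z)}_\ch\le\ep$, then $\norm{\Psi_1(B)}\lesssim\ep^{1/(n+1)}$. By \eqref{eq:onetime},
\[
\sup_{|c|=1}\bp\big(\norm{\cd(c\cdot Z)}_\ch\le\ep\big)=\ep^\infty .
\]
The components of $Z$ belong to $\D^\infty$, so Proposition \ref{prop:crit} applies.
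\end{proof}

In the remaining statements, $f$ is still smooth and bounded with bounded derivatives.

\begin{corollary}\label{cor:points}
Assume Hypothesis \ref{hyp}, and let $(t_j,\xi_j)$, $j\le n$, be distinct points of $(0,T]\times(0,1)$. Then $(Y_{t_j}(\xi_j))_{j\le n}$ has a density in the Schwartz space, unless $\vp=\check\vp$ and there are $i\ne j$ with $t_i=t_j$ and $\xi_i+\xi_j=1$. In that case it has no density.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to Dirac masses.
\end{proof}

\begin{corollary}\label{cor:analytic}
Suppose that $f$ is real analytic and that $f(0)\ne0$. For any choice of times and measures, the vector $Z$ of Theorem \ref{thm:main} has a Schwartz density with respect to the Lebesgue measure of the affine hull of its support.
\end{corollary}

\begin{proof}
If $f$ is constant, then $Z$ is Gaussian. Otherwise $f$ is not affine, since it is bounded, and so Hypothesis \ref{hyp} holds. At each time, extract a maximal linearly independent subfamily of the $\bar\mu_{i,j}$. Theorem \ref{thm:main} applies to the resulting vector, and $Z$ is its image under an injective linear map.
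\end{proof}

\begin{remark}\label{rk:sharp}
Theorem \ref{thm:main} becomes false if either half of Hypothesis \ref{hyp} is removed. If $f(y)=\sin y$ and $\check\vp=-\vp\ne0$, then $Y_t(1/2)=0$ by uniqueness.

Next, suppose that $f$ is equal to a non-zero constant on $[-R,R]$, with $R>\norm\vp_\infty$. With positive probability, $\norm B_\ga$ is so small that $|Y|\le R$. On this event $Y_t-\check Y_t=S_t(\vp-\check\vp)$. Hence $Y_t(\xi)-Y_t(1-\xi)$ has an atom for every $\xi$, even if $\vp\ne\check\vp$ and $f\ge\la_0>0$.
\end{remark}

For a single point, the bounds of Section \ref{sec:pathwise} also give a local statement that does not require Hypothesis \ref{hyp}. It applies in particular to every nowhere vanishing $f$, which is the non-degeneracy assumption of the existence theorem in \cite{DT}.

\begin{proposition}\label{prop:one}
For $t\in(0,T]$ and $\xi\in(0,1)$, the law of $F=Y_t(\xi)$ has a $C^\infty$ density on the open set $\{f\ne0\}$.
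\end{proposition}

\begin{proof}
By enlarging $T$ we may assume that $t<T$. Let $\delta=\ep^{1/4}$. Choose $\chi\in C_c^\infty(t-\delta,T)$, nondecreasing on $[t-\delta,t]$, with $\chi(t)=1$, $|\dot\chi|\le C/\delta$ and $\norm\chi_{C^2}\le C\delta^{-2}$. On $\Omega_N$, the derivative of $F$ with respect to $x^i$ in the direction $\chi$ equals
\[
\int_{t-\delta}^tS_{t-r}(f_i(Y_r))(\xi)\,d\chi(r)+O(\delta^\ga)=f_i(F)+O(\delta^\ga).
\]
Here we used \eqref{eq:young}, \eqref{eq:B}, \eqref{eq:schauder} and the bound $1-S_r1(\xi)\le C_\xi r$. Thus $|f(F)|\lesssim\delta^\ga+\delta^{-2}\norm{\cd F}_\ch$. It follows that $\bp(\norm{\cd F}_\ch\le\ep,\ F\in A')=\ep^\infty$ for every compact set $A'\subset\{f\ne0\}$.

Let $A$ be open and relatively compact in $\{f\ne0\}$. Take a smooth $\psi\ge0$ that vanishes on $A$ and equals $1$ outside a compact subset of $\{f\ne0\}$. Then $\norm{\cd F}_\ch^2+\psi(F)$ belongs to $\D^\infty$, has negative moments of all orders, and equals $\norm{\cd F}_\ch^2$ on $\{F\in A\}$. This is the local non-degeneracy condition of \cite[Theorem 2.1.4]{Nua}, which gives a smooth density on $A$.
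\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} D. Addona, L. Lorenzi and G. Tessitore, Young equations with singularities, arXiv:2212.14346.

\bibitem{BP} V. Bally and E. Pardoux, Malliavin calculus for white noise driven parabolic SPDEs, \emph{Potential Anal.} 9 (1998), 27--64.

\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian measures}, American Mathematical Society, 1998.

\bibitem{CHN} L. Chen, Y. Hu and D. Nualart, Regularity and strict positivity of densities for the nonlinear stochastic heat equation, arXiv:1611.03909.

\bibitem{CTV} K. Costello, T. Tao and V. Vu, Random symmetric matrices are almost surely nonsingular, \emph{Duke Math. J.} 135 (2006), 395--413.

\bibitem{DGT} A. Deya, M. Gubinelli and S. Tindel, Non-linear rough heat equations, \emph{Probab. Theory Related Fields} 153 (2012), 97--147.

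\bibitem{DT} A. Deya and S. Tindel, Malliavin calculus for fractional heat equation, in \emph{Malliavin calculus and stochastic analysis}, Springer, 2013; arXiv:1109.0422.

\bibitem{Fom} S. Fomin, Loop-erased walks and total positivity, \emph{Trans. Amer. Math. Soc.} 353 (2001), 3563--3583.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of evolution equations}, Seoul National University, 1996.

\bibitem{GH} A. Gerasimovi\v cs and M. Hairer, H\"ormander's theorem for semilinear SPDEs, \emph{Electron. J. Probab.} 24 (2019); arXiv:1811.06339.

\bibitem{GR} M. Ghani Varzaneh and S. Riedel, An integrable bound for rough stochastic partial differential equations with applications to invariant manifolds and stability, arXiv:2307.01679.

\bibitem{GLT} M. Gubinelli, A. Lejay and S. Tindel, Young integrals and SPDEs, \emph{Potential Anal.} 25 (2006), 307--326.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly, Superconvergence phenomenon in Wiener chaoses, arXiv:2303.02628.

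\bibitem{HHNS} Y. Hu, J. Huang, D. Nualart and X. Sun, Smoothness of the joint density for spatially homogeneous SPDEs, arXiv:1410.1581.

\bibitem{HN} Y. Hu and D. Nualart, Differential equations driven by H\"older continuous functions of order greater than $1/2$, in \emph{Stochastic analysis and applications}, Abel Symp. 2, Springer, 2007, 399--413.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{Lun} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{MN} B. Maslowski and D. Nualart, Evolution equations driven by a fractional Brownian motion, \emph{J. Funct. Anal.} 202 (2003), 277--305.

\bibitem{NO} J. A. de Nascimento and A. Ohashi, Existence of densities for stochastic evolution equations driven by fractional Brownian motion, arXiv:1902.08106.

\bibitem{Nua} D. Nualart, \emph{The Malliavin calculus and related topics}, second edition, Springer, 2006.

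\bibitem{OW} N. O'Connell and J. Warren, A multi-layer extension of the stochastic heat equation, arXiv:1104.3509.

\end{thebibliography}

\end{document}
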